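# Optimal Isophases of Chaotic Oscillators: A Sharp Logarithmic Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal isophase of a chaotic oscillator is a smooth Poincaré section whose return times vary as little as possible. We solve this variational problem asymptotically for three-dimensional flows with a Sinai–Ruelle–Bowen (SRB) measure and normal phase diffusion. If the slope of the section is bounded by $L$, the least variance of the return times is asymptotic to $c/\ln L$. The constant $c$ is given explicitly by the mean period, the phase diffusion constant and the Lyapunov exponents. We construct sections that attain this value, and show that all asymptotically optimal sections have the same shape and the same return times to leading order. The hypotheses are verified for the classical Lorenz attractor.

## I. Introduction

Near a stable limit cycle, the state space is foliated by isochrones, surfaces to which every trajectory returns after exactly one period [1]. They define a phase that rotates uniformly and is unaffected by the amplitudes. In a chaotic oscillator the phase diffuses, and no smooth section has a constant return time.

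Schwabedal, Pikovsky, Kralemann, and Rosenblum [2] proposed to use *optimal isophases* instead. These are sections whose return times are as uniform as a smoothness requirement allows. They approximated such sections numerically, obtaining a large reduction of the spread for the Rössler system and a small one for the Lorenz system. They left open how small the spread can be made and how it depends on the smoothness.

Later work has refined and applied the construction. Tönjes and Kori [3] replaced it by a least-squares fit of the phase velocity. Imai, Suetani, and Aoyagi [4] based a model of chaotic phase synchronization on a section with nearly constant return times; small phase diffusion was also the premise of the earlier theory of Josić and Mar [5]. For noisy oscillators, sections of constant *mean* return time are available [6]. To our knowledge, neither the attainable accuracy nor the form of the optimizer has been determined for a chaotic flow.

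In this article we determine both, in the limit of weak smoothness constraints. A section of slope $L$ distinguishes states at distance $1/L$. At this resolution a state determines a stretch of its past and future, of total length $n_L\propto\ln L$ laps. We prove that the best a section can do is to average the return times over this stretch with equal weights.

Several ingredients have predecessors. Approximating a function by coboundaries through Cesàro sums is classical (see [7]), and long delay windows yield approximate Koopman eigenfunctions [8]. The time scale $n_L$ is known as the shortest recurrence time of a small ball [9]. Our Lemma 3 uses the minimum formula of Conze–Guivarc'h and Mañé (see [10]). Lemma 4 adapts the weak-limit form of the Hopf argument [11]. The lower bound builds on the elementary variance inequality for finitely dependent sequences, recalled in Appendix B.

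We state the problem and the main theorem in Sec. II. The isophases are constructed in Sec. III, and their optimality is proved in Sec. IV. Section V describes the dynamics of the optimal phase, and Sec. VI treats the Lorenz system.

## II. Isophases of bounded slope

### A. Chaotic oscillators and their sections

Let $\Phi^t$ be a smooth flow in $\mathbb R^3$ with a compact invariant set $\mathcal A$, which may contain equilibria. We make three assumptions.

**(A1)** $\mathcal A$ carries an ergodic SRB measure $\nu$ with Lyapunov exponents $\chi_u>0>-\chi_s$, besides the zero exponent. Here SRB means that the conditional measures on unstable manifolds are absolutely continuous.

**(A2)** Typical trajectories cross a smooth embedded surface $\Sigma$ without boundary, transversal to the flow, for which $\Lambda=\mathcal A\cap\Sigma$ is compact.

Let $F$ be the return map on $\Lambda$ and $\mu$ its ergodic invariant probability induced by $\nu$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. For $k\in\mathbb Z$, let $t_k(x)$ be the time of the $k$th crossing, with $t_0=0$. The return time $\tau=t_1$ is bounded below by some $\tau_{\min}>0$, but it may be unbounded above. Put
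$$T=\int\tau\,d\mu,\qquad \omega=2\pi/T,\qquad s_k=t_k-kT .$$
The delays $s_k$ satisfy $s_{j+k}=s_j+s_k\circ F^j$.

**(A3)** As $k\to\infty$, $s_k/\sqrt k$ converges in distribution to a centered Gaussian of variance $\sigma^2>0$. Moreover, $\|s_k\|_p\le C\sqrt k$ for some $p>2$. If $\tau$ is unbounded, we require this with $p=8$.

It follows that
$$\|s_j-s_k\|_2^2=\sigma^2|j-k|+o(|j-k|).\tag{1}$$
The phase diffusion constant is $D=\omega^2\sigma^2/(2T)$.

The assumptions hold for hyperbolic attractors with a global section, unless all periodic orbits have the same period per lap [12,13]. Section VI proves them for the Lorenz attractor. For the Rössler equations at the parameters of [2] they remain hypotheses.

### B. Optimal isophases

We deform the section by moving each point $x$ along its trajectory for a time $u(x)$. The new surface $\Sigma_u=\{\Phi^{u(x)}x\}$ has return times
$$\tau_u=\tau+u\circ F-u .$$
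Their mean is $T$, and their variance is
$$V(u)=\|\tau_u-T\|_2^2 .$$

The *slope* of $u$ is its Lipschitz constant on $\Lambda$. We call $u$ *admissible* if it is smooth and $\inf\tau_u>0$. In that case $x\mapsto\Phi^{u(x)}x$ is an immersion transversal to the flow and is injective on $\Lambda$. Hence $\Sigma_u$ is a genuine Poincaré section near the attractor. Define
$$V_{\rm opt}(L)=\inf\{V(u):u\text{ admissible, of slope at most }L\}.$$

Let $\lambda_u=\chi_uT$ and $\lambda_s=\chi_sT$ be the exponents per lap, and put
$$n=n_L=\Big(\frac1{\lambda_u}+\frac1{\lambda_s}\Big)\ln L .$$

**Theorem 1.** *Under (A1)–(A3), as $L\to\infty$,*
$$V_{\rm opt}(L)\sim\frac{\sigma^2}{n_L}.\tag{2}$$
*Equivalently, with the Kaplan–Yorke dimension $d=2+\chi_u/\chi_s$,*
$$\frac{V_{\rm opt}(L)}{T^2}\sim\frac{2D\chi_u}{\omega^2(d-1)\ln L}.$$

Thus the variance can be made arbitrarily small, but halving it requires squaring the slope. The variance of the original return times does not enter. Neither hyperbolicity estimates uniform on $\mathcal A$ nor mixing are assumed.

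### C. Sensitivity and product structure

We need two standard consequences of (A1) and (A2). They are derived in Appendix A.

Say that the $k$th crossing has *sensitivity at most $Q$ at $x$* if, for all $y\in\Lambda$ with $|x-y|\le1/Q$,
$$|t_k(y)-t_k(x)|+|F^ky-F^kx|\le Q|x-y| .$$

**Lemma 1.** *(a) There are constants $C,\kappa$ such that the sensitivity at $x$ is at most $Ce^{\kappa|t_k(x)|}$.*

*(b) For each $\eta>0$ there is an almost everywhere finite function $\Gamma$ such that the sensitivity is at most $\Gamma(x)e^{(1+\eta)\lambda_uk}$ for $k\ge0$, and at most $\Gamma(x)e^{(1+\eta)\lambda_s|k|}$ for $k<0$.*

Put $\varrho(x,y)=|x-y|+|Fx-Fy|+|\tau(x)-\tau(y)|$.

**Lemma 2.** *There are measurable partitions $\xi^u,\xi^s$ of $\Lambda$, modulo a null set, with the following properties.*

*(a) For almost every $x$, as $k\to\infty$,*
$$\varrho(F^{-k}x,F^{-k}y)\le e^{-(\lambda_u-o(1))k}\quad\text{for }y\in\xi^u(x),$$
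$$\varrho(F^{k}x,F^{k}y)\le e^{-(\lambda_s-o(1))k}\quad\text{for }y\in\xi^s(x).$$

*(b) The joint distribution of the cells $(\xi^u(x),\xi^s(x))$ has a density $q(\alpha,\beta)$ with respect to the product $\mu^u\times\mu^s$ of its marginals.*

## III. Construction of the isophases

Throughout, *clipping* $f$ at level $B$ means replacing it by $\max(-B,\min(f,B))$. We use two elementary facts.

- A function on a subset of $\mathbb R^3$ extends to $\mathbb R^3$ with the same slope and the same bound on its modulus.
- If $|f|\le B$, and $|f(x)-f(y)|\le A|x-y|$ whenever $|x-y|\le1/Q$, then $f$ has slope at most $A+2BQ$.

### A. A local stroboscopic fit

Let $n_-=\lceil\ln L/\lambda_s\rceil$, $n_+=\lceil\ln L/\lambda_u\rceil$, and $\bar n=n_-+n_+$. Fit a uniform clock $W+kT$, by least squares, to the crossing times $t_k$ with $-n_-\le k<n_+$. The result is
$$W_L=\frac1{\bar n}\sum_{k=-n_-}^{n_+-1}s_k .$$
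Since $s_k\circ F=s_{k+1}-s_1$, the sum telescopes:
$$\tau_{W_L}-T=R_L:=\frac{s_{n_+}-s_{-n_-}}{\bar n}=\frac1{\bar n}\sum_{k=-n_-}^{n_+-1}(\tau\circ F^k-T).\tag{3}$$
By (1) and (A3),
$$\|R_L\|_2^2\sim\sigma^2/n,\qquad\|R_L\|_p\le C/\sqrt n,\qquad\|W_L\|_p\le C\sqrt n .$$

The function $W_L$ has the desired variance. However, it may be much too steep near atypical trajectories, and it can even be unbounded. We now repair this.

### B. Enforcing the slope

**Proposition 1.** *Fix a small $\eta>0$. For large $L$ there are functions $v$ and $u$ on $\Lambda$, of slope at most $L^{1+C\eta}$, such that $|u|\le C\eta n$ and*
$$\|v-W_L\|_2=o(\sqrt n),\qquad\|\tau_u-T-R_L\|_2\le\frac{C\sqrt\eta+o(1)}{\sqrt n}.$$
*The constant $C$ does not depend on $\eta$ or $L$.*

*Proof. Step 1: discard atypical points.* Let $G=\{\Gamma\le L^\eta\}$, so that $\mu(G^c)\to0$. Choose $M_L\to\infty$ so slowly that $M_L\le n^{1/4}$ and $M_L^2\mu(G^c)\to0$. Clip $W_L$ at level $B=M_L\sqrt n$.

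By Lemma 1(b), all crossings entering $W_L$ have sensitivity at most $CL^{1+2\eta}$ on $G$. The clipped function therefore has slope at most $L^{1+3\eta}$ on $G$. Let $v$ be its extension from $G$. Then
$$\|v-W_L\|_2\le\|W_L\|_p^{p/2}B^{1-p/2}+2B\mu(G^c)^{1/2}=o(\sqrt n).$$

*Step 2: average along trajectories.* The error of Step 1 is still too large for the return times, so we spread it over $J=\lceil\eta n\rceil$ laps. Put
$$w=\frac1J\sum_{j=0}^{J-1}\big(s_j+v\circ F^j\big).$$
Then $\tau_w=J^{-1}\sum_{j<J}\tau_v\circ F^j$, and hence
$$\tau_w-T=\frac1J\sum_{j<J}R_L\circ F^j+\frac{(v-W_L)\circ F^J-(v-W_L)}{J}.$$
The last term has $L^2$ norm $o(n^{-1/2})$. For $j<J$, Eq. (3) gives
$$\|R_L\circ F^j-R_L\|_2\le2\|s_j\|_2/\bar n\le C\sqrt{\eta/n}.$$
So $w$ satisfies the estimate required of $u$.

*Step 3: discard very slow trajectories.* Let $\Theta$ be the essential supremum of $\tau$ if it is finite, and $\Theta=2T$ otherwise. On $H=\{t_J\le\Theta J\}$ we have $|w|\le B+\Theta J\le C\eta n$. By Lemma 1(a), the first $J$ crossings have sensitivity at most $Ce^{\kappa\Theta J}\le L^{C\eta}$ on $H$. Hence $w$ has slope at most $L^{1+C\eta}$ on $H$. Let $u$ be its extension from $H$.

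If $\tau$ is bounded, then $u=w$ almost everywhere. Otherwise, $\mu(H^c)\le\|s_J\|_8^8/(TJ)^8=O(n^{-4})$ and $\|w\|_8=O(n^{3/4})$. Hölder's inequality gives
$$\|u-w\|_2\le C\eta n\,\mu(H^c)^{1/2}+\|w\|_8\,\mu(H^c)^{3/8}=O(n^{-3/4}).$$
This changes the return times by $o(n^{-1/2})$ in $L^2$. ∎

### C. Keeping the crossings in order

It remains to make all return times positive. This can be done without increasing the variance.

**Lemma 3.** *Let $|u|\le B$, let $u$ have slope at most $A$, and put $\tau_0=\tau_{\min}/2$. There is a function $\hat u$ with $|\hat u|\le B$ and slope at most $C(1+A+B)e^{4\kappa B}$, such that $\tau_{\hat u}\ge\tau_0$ and $V(\hat u)\le V(u)$.*

*Proof.* Define
$$\hat u(x)=\min_{k\ge0}\big[u(F^kx)+t_k(x)-k\tau_0\big],$$
where $k$ runs over the crossings that exist. Since $t_k-k\tau_0\ge t_k/2$, we have $|\hat u|\le B$, and a minimizing $k$ satisfies $t_k(x)\le4B$. Using this $k$ at a nearby point $y$, Lemma 1(a) gives
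$$\hat u(y)-\hat u(x)\le C(1+A)e^{4\kappa B}|x-y| .$$
Exchanging $x$ and $y$ proves the slope bound.

By definition, $\hat u=\min(u,\ \tau-\tau_0+\hat u\circ F)$. Where the second term attains the minimum, $\tau_{\hat u}=\tau_0$. Elsewhere $\hat u=u$, and $\hat u\circ F\le u\circ F$ gives $\tau_0\le\tau_{\hat u}\le\tau_u$.

In both cases $|\tau_{\hat u}-\tau_0|\le|\tau_u-\tau_0|$. The two return times have the same mean, so $V(\hat u)\le V(u)$. ∎

Apply Lemma 3 to the function $u$ of Proposition 1. Then extend and mollify $\hat u$ with uniform error at most $1/n$, which does not increase its slope. We obtain an admissible function with return times at least $\tau_{\min}/4$, modulus at most $C\eta n$, and slope at most $L^{1+C\eta}$. Hence
$$V_{\rm opt}(L^{1+C\eta})\le(\sigma+C\sqrt\eta+o(1))^2/n_L .$$
Since $n_{L^{1+C\eta}}=(1+C\eta)n_L$, letting $\eta\to0$ proves the upper bound in (2).

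## IV. Optimality

### A. Loss of memory at finite resolution

Call a family of functions $f_L$ *resolved* if it is uniformly bounded and
$$|f_L(x)-f_L(y)|\le L^{1+o(1)}\varrho(x,y).$$

**Lemma 4.** *There is a finite partition of $\Lambda$ into bands $\Lambda_1,\dots,\Lambda_P$, cyclically permuted by $F$, with the following property. Let $\mu_i$ be the normalized restriction of $\mu$ to $\Lambda_i$, and fix $\delta>0$. If $f_L,g_L$ are resolved and $m=m_L\ge(1+\delta)n_L$, then*
$$\int f_L\cdot g_L\circ F^m\,d\mu_i-\int f_L\,d\mu_i\int g_L\circ F^m\,d\mu_i\to0 .$$

*Proof.* Let $\mathsf E^u,\mathsf E^s$ denote conditional expectation with respect to $\xi^u,\xi^s$.

*Step 1: a compactness property.* Suppose that $A_L$ is $\xi^u$-measurable, $B_L$ is $\xi^s$-measurable, both are uniformly bounded, and $A_L\to0$ weakly in $L^2$. By Lemma 2(b),
$$\int A_LB_L\,d\mu=\int B_L(\beta)\Big[\int A_L(\alpha)q(\alpha,\beta)\,d\mu^u(\alpha)\Big]d\mu^s(\beta).$$
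The bracket is uniformly bounded and tends to zero for almost every $\beta$. Hence $\int A_LB_L\,d\mu\to0$.

*Step 2: the bands.* Let $\mathcal I$ be the $\sigma$-algebra of sets $E$ such that $F^jE$ is $\xi^u$-measurable for every $j\in\mathbb Z$. It is invariant under $F$. We claim that it has an atom.

Otherwise, for any $N$, we can partition $\Lambda$ into sets $E_1,\dots,E_N\in\mathcal I$ of measure $1/N$. For every $f\in L^1$,
$$\|f\circ F^j-\mathsf E^s(f\circ F^j)\|_1\to0\qquad(j\to\infty).$$
This holds for Lipschitz $f$ by Lemma 2(a), and in general by density. Put $A_i=1_{E_i}\circ F^j$ and $B_i=\mathsf E^sA_i$. Then $\sum_i\int A_iB_i\,d\mu\to1$ as $j\to\infty$.

On the other hand, each $A_i$ is $\xi^u$-measurable, and $0\le\sum_iA_i(\alpha)B_i(\beta)\le1$. For every $K>0$, therefore,
$$\sum_i\int A_iB_i\,d\mu\le\frac KN+\iint_{q>K}q\,d\mu^ud\mu^s .$$
Choosing first $K$ and then $N$ large gives a contradiction.

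The images of an atom are atoms of the same measure. By ergodicity they form a finite cyclic partition of $\Lambda$, and it generates $\mathcal I$. These are the bands.

*Step 3: decorrelation.* For large $L$, write $m=m_u+m_s$ with
$$m_u\ge(1+\delta/2)\ln L/\lambda_u,\qquad m_s\ge(1+\delta/2)\ln L/\lambda_s .$$
Put
$$A_L=\Big[1_{\Lambda_i}\Big(f_L-\int f_L\,d\mu_i\Big)\Big]\circ F^{-m_u},\qquad B_L=g_L\circ F^{m_s}.$$
We must show that $\int A_LB_L\,d\mu\to0$.

By Lemma 2(a), $B_L(x)-B_L(y)\to0$ for almost every pair of points in a common cell of $\xi^s$. Dominated convergence gives $\|B_L-\mathsf E^sB_L\|_1\to0$. The bands are $\xi^u$-measurable, so the same reasoning gives, for each fixed $j\in\mathbb Z$,
$$\|A_L\circ F^j-\mathsf E^u(A_L\circ F^j)\|_1\to0 .$$

Every weak limit point of $A_L$ is therefore $\mathcal I$-measurable, that is, constant on each band. Its integral over each band vanishes, so $A_L\to0$ weakly. Step 1, applied to $\mathsf E^uA_L$ and $\mathsf E^sB_L$, completes the proof. ∎

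### B. The lower bound

We prove slightly more than Theorem 1 needs. Put
$$\Psi(r)=\frac{Tr^2}{T+|r|},\qquad\widetilde V(u)=\int\Psi(\tau_u-T)\,d\mu\le V(u).$$

**Proposition 2.** *For any functions $u=u_L$ of slope at most $L^{1+o(1)}$, admissible or not,*
$$\liminf_{L\to\infty}n_L\widetilde V(u_L)\ge\sigma^2 .$$

*Proof.* Pass to a sequence along which $n\widetilde V(u)\to\gamma<\infty$. Fix $\delta\in(0,1)$, $M\ge1$, and an integer $K\ge2$. Constants $C$ below do not depend on $M$ or $K$. Let $m$ be the least multiple of $P$ with $m\ge(1+\delta)n$, and let $k=Km$.

*Step 1: clip the fluctuations.* Put $r=\tau_u-T$, and let $\tilde r$ be $r$ clipped at level $\epsilon=M/\sqrt n$. Pointwise,
$$\tilde r^2\le(1+\epsilon/T)\Psi(r),\qquad|r-\tilde r|\le(1/\epsilon+1/T)\Psi(r).$$
Thus, for large $L$,
$$\|\tilde r\|_2^2\le\frac{\gamma+o(1)}n,\qquad\|r-\tilde r\|_1\le\frac C{M\sqrt n},\qquad\|r\|_1\le\frac C{\sqrt n}.\tag{4}$$

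*Step 2: bound their sum from above.* Let $r_0$ be $\tilde r$ minus its average on each band. The family $\sqrt n\,\tilde r$ is resolved. By Lemma 4, $\int r_0\cdot r_0\circ F^{lm}\,d\mu=o(1/n)$ for $l=1,\dots,K-1$. Hence
$$\Big\|\sum_{l<K}r_0\circ F^{lm}\Big\|_2^2\le\frac{K\gamma+o(1)}n .$$
Put $Y=k^{-1/2}\sum_{j<k}r_0\circ F^j$. Splitting this sum into $m$ residue classes and using the triangle inequality, we obtain
$$\|Y\|_2^2\le\frac{m^2}{k}\cdot\frac{K\gamma+o(1)}n=(1+\delta)\gamma+o(1).\tag{5}$$

*Step 3: compare with the phase diffusion.* We have $\sum_{j<k}r\circ F^j=s_k+u\circ F^k-u$. Since $P$ divides $k$, the band averages contribute the constant $k\int\tilde r\,d\mu=k\int(\tilde r-r)\,d\mu$ to the sum of $\tilde r$. By (4),
$$Y=\frac{s_k}{\sqrt k}+Z+\mathcal E,\qquad Z=\frac{u\circ F^k-u}{\sqrt k},\qquad\|\mathcal E\|_1\le\frac{C\sqrt K}M.\tag{6}$$

To control $Z$, fix $\zeta>0$. The functions $e^{\pm i\zeta u/\sqrt k}$ are resolved. For both $j=m$ and $j=k$, Lemma 4 gives
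$$\int e^{i\zeta(u\circ F^j-u)/\sqrt k}\,d\mu=\frac1P\sum_{l=1}^P\Big|\int e^{i\zeta u/\sqrt k}\,d\mu_l\Big|^2+o(1).$$
The right side does not depend on $j$. Also,
$$\|u\circ F^m-u\|_1\le m\|r\|_1+\|s_m\|_1\le C\sqrt m .$$
Using $1-\cos x\le|x|$ with $j=m$, we conclude that
$$\int|e^{i\zeta Z}-1|^2d\mu=2\int(1-\cos\zeta Z)\,d\mu\le\frac{C\zeta}{\sqrt K}+o(1).\tag{7}$$

*Step 4: take limits.* Estimate $\int\cos\zeta Y\,d\mu$ from below by (5), and from above by (6), (7) and the central limit theorem in (A3). As $L\to\infty$,
$$1-\tfrac12\zeta^2(1+\delta)\gamma\le e^{-\sigma^2\zeta^2/2}+C\zeta^{1/2}K^{-1/4}+C\zeta K^{1/2}/M .$$
Let $M\to\infty$ and then $K\to\infty$. Dividing by $\zeta^2$ and letting $\zeta\to0$ gives $(1+\delta)\gamma\ge\sigma^2$. Since $\delta$ is arbitrary, $\gamma\ge\sigma^2$. ∎

This completes the proof of Theorem 1.

### C. Polynomial fits

The computations in [2] control smoothness through the degree of a polynomial. The same law holds for this constraint.

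**Corollary 1.** *Let $\Sigma$ be planar, and fix a square containing $\Lambda$ in its interior. Among polynomials $u$ of degree at most $N$ with $|u|\le\ln N$ on the square, the infimum of $V(u)$ is asymptotic to $\sigma^2/n_N$.*

*Proof.* By Bernstein's inequality, such polynomials have slope at most $CN\ln N$ on a smaller square containing $\Lambda$. Proposition 2 gives the lower bound.

For the upper bound, take the function of Sec. III with slope at most $N/\ln N$. For small $\eta$ its modulus is at most $\frac12\ln N$. By Jackson's theorem, its extension to the square is within $C/\ln N=o(n_N^{-1/2})$ of a polynomial of degree $N$. Finally, $n_{N/\ln N}\sim n_N$. ∎

## V. Dynamics of the optimal phase

Call a family $u_L$ *asymptotically optimal* if $u_L$ has slope at most $L$ and $V(u_L)\sim\sigma^2/n_L$. We now show that all such families behave like the local stroboscopic fit.

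**Theorem 2.** *If $u_L$ is asymptotically optimal, then*
$$\|\tau_{u_L}-T-R_L\|_2=o(n^{-1/2}).\tag{8}$$
*Moreover, there are constants $c_L$ such that $(u_L-W_L-c_L)/\sqrt n\to0$ in measure.*

*Proof.* Let $\eta\to0$ slowly in Proposition 1. This gives functions $u^*$ and $v$ of slope at most $L^{1+o(1)}$, with
$$\|\tau_{u^*}-T-R_L\|_2=o(n^{-1/2}),\qquad\|v-W_L\|_2=o(\sqrt n).$$
The return time is affine in $u$, so the parallelogram identity reads
$$\|\tau_{u_L}-\tau_{u^*}\|_2^2=2V(u_L)+2V(u^*)-4V\Big(\frac{u_L+u^*}2\Big).$$
Proposition 2, applied to the midpoint, shows that the right side is $o(1/n)$. This proves (8).

Now put $z=u_L-v$. We have
$$z\circ F^j-z=\sum_{l<j}(\tau_{u_L}-T-R_L)\circ F^l+(W_L-v)\circ F^j-(W_L-v).$$
Hence $\|z\circ F^j-z\|_2=o(\sqrt n)$ for $1\le j\le3n$. Choose $j$ to be a multiple of $P$ between $2n$ and $3n$. Lemma 4 gives
$$\Big|\int e^{i\zeta z/\sqrt n}\,d\mu_l\Big|^2\to1$$
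for every $\zeta$ and every band.

The left side is the characteristic function of the difference of two independent copies of $z/\sqrt n$. So on each band, $z$ equals a constant up to $o(\sqrt n)$ in measure. The case $j=1$ shows that the constants of consecutive bands differ by $o(\sqrt n)$. ∎

### A. Return times

Let $r=\tau_{u_L}-T$ for an asymptotically optimal family. By (3), (8) and (A3), $\sqrt n\,r$ converges in distribution to a Gaussian of variance $\sigma^2$. Polarizing (1) gives its autocorrelation:
$$\frac n{\sigma^2}\int r\cdot r\circ F^{\lfloor\ell n\rfloor}\,d\mu\to\max(1-|\ell|,0).$$
The rescaled fluctuations thus have the same limiting distribution and the same triangular correlation function for every oscillator in our class.

They also decouple from the amplitudes, in the following sense. For every fixed $f\in L^2(\mu)$, we have $\sqrt n\int rf\,d\mu\to0$. This is clear for constant $f$. For $f=g\circ F-g$ with $g\in L^2$, it follows from (8) and $\|R_L\circ F-R_L\|_2=O(1/n)$. By ergodicity these functions span a dense subspace, and $\sqrt n\,r$ is bounded in $L^2$.

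### B. Uniformity of the rotation

Consider a phase $\theta$, absolutely continuous along trajectories, that advances by $2\pi$ between successive crossings of an admissible section $\Sigma_u$.

**Corollary 2.** *Over all such phases with $u$ of slope at most $L$,*
$$\inf\int(\dot\theta-\omega)^2d\nu\sim\frac{2D}{n_LT}=\frac{2D\chi_u}{(d-1)\ln L}.$$

*Proof.* The Cauchy–Schwarz inequality on each lap gives
$$\int(\dot\theta-\omega)^2d\nu\ge\frac{\omega^2}T\int\frac{(\tau_u-T)^2}{\tau_u}\,d\mu\ge\frac{\omega^2}{T^2}\widetilde V(u).$$
Proposition 2 yields the lower bound.

The first inequality is an equality when $\theta$ grows linearly between crossings. Section III provides an asymptotically optimal family with $\tau_u\ge\tau_{\min}/4$. By (8), $n(\tau_u-T)^2$ is uniformly integrable and $\tau_u\to T$ in measure. The middle expression is therefore asymptotic to $\omega^2\sigma^2/(T^2n)=2D/(nT)$. ∎

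### C. Shape of the isophases and periodic orbits

Polarization of (1) also gives $\int s_js_k\,d\mu=\sigma^2\min(|j|,|k|)\,1_{jk>0}+o(n)$ within the window. Consequently,
$$\frac{\|W_L\|_2^2}n\to\frac{\sigma^2}3\,\frac{\lambda_u^3+\lambda_s^3}{(\lambda_u+\lambda_s)^3}.$$
The variables $W_L/\sqrt n$ have mean zero and bounded $p$th moments, so they cannot concentrate near a constant. By Theorem 2, an optimal isophase is spread along the flow over times of order $\sqrt{\ln L}$. In particular, no subsequence of $u_L$ converges in measure, even after subtracting constants. Relaxing the smoothness does not lead to a limiting isophase.

This is consistent with the obstruction from periodic orbits noted in [2]. On an orbit with period per lap $S$, the mean of $\tau_u$ is $S$ for every $u$, so $\sup|\tau_u-T|\ge|S-T|$. Periodic orbits prevent uniform convergence of the return times, but they do not prevent convergence in mean square.

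## VI. Isophases of the Lorenz system

Consider the equations
$$\dot x=10(y-x),\qquad\dot y=28x-y-xz,\qquad\dot z=xy-\tfrac83z .$$
Tucker [14] proved that they have a singular-hyperbolic attractor with a unique SRB measure, which satisfies (A1) (see also [15]). A neighborhood of his trapping region in the plane $z=27$ satisfies (A2). The return time is unbounded because the attractor contains the origin.

We use three published results. For a smooth observable $f$ with $\int f\,d\nu=0$, put $I_t=\int_0^tf\circ\Phi^s\,ds$.

1. Under $\nu$, $I_t/\sqrt t$ converges to a centered Gaussian of some variance $\varsigma^2\ge0$ [16,17]. The same limit then holds under every probability absolutely continuous with respect to $\nu$ [18].
2. $\|I_t\|_{L^q(\nu)}=O(\sqrt t)$ for every $q<\infty$ [13,17].
3. Correlations of smooth observables decay exponentially [19].

**Theorem 3.** *For the classical Lorenz attractor, every section satisfying (A2) also satisfies (A3). Hence Theorems 1 and 2 and their corollaries hold for it with no further assumptions.*

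*Proof.* Take a short flow box $\{\Phi^sx:0<s<h\}$ over a neighborhood of $\Lambda$ in $\Sigma$. Let $g$ be a smooth function supported in the box, with $g(\Phi^sx)=b(s)$ for $x\in\Lambda$, where $\int_0^h b\,ds=1$. Then $f=1-Tg$ has mean zero, and
$$I_t=t-TN_t+O(1),$$
where $N_t$ counts the crossings in $(0,t]$.

The normalized restriction of $\nu$ to the box has bounded density with respect to $\nu$, and it projects to $\mu$. Moving an initial point from the box back to $\Sigma$ changes $I_t$ by $O(1)$. So results 1 and 2 also hold under $\mu$.

*Central limit theorem and moments.* We have $\{s_k>a\}=\{N_{kT+a}<k\}$. Taking $a$ proportional to $\sqrt k$ gives the central limit theorem for $s_k$, with $\sigma^2=T\varsigma^2$. The same identity, for both signs of $a$, together with result 2 gives
$$\mu(|s_k|>a)\le C_q(k+a)^{q/2}a^{-q}\qquad(a\ge\sqrt k).$$
Integrating against $a^7da$ with $q=18$ yields $\|s_k\|_8^8=O(k^4)$.

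*Positivity of $\sigma$.* Suppose that $\varsigma=0$. By results 1–3, $\|I_t\|_{L^2(\nu)}^2=\varsigma^2t+O(1)$, so $I_t$ is bounded in $L^2$. Let $Z$ be a weak limit point of $t^{-1}\int_0^tI_s\,ds$. The cocycle identity gives $I_t=Z-Z\circ\Phi^t$.

Define $\vartheta:\mathcal A\to\mathbb R/\mathbb Z$ to be $\int_0^sb$ in the box and zero outside it. Then $\dot\vartheta=g$, so $\vartheta\circ\Phi^t-\vartheta=(t-I_t)/T$ modulo one. It follows that $e^{2\pi i(\vartheta-Z/T)}$ is an eigenfunction of the flow with frequency $\omega\neq0$. This contradicts mixing. ∎

Thus the variance of the Lorenz return times can be made arbitrarily small, although every $\tau_u$ retains the singularity caused by the origin. With the tabulated exponents $\chi_u\approx0.906$ and $\chi_s\approx14.57$ [20], the averaging window lasts about $1.17\ln L$ time units. A tenfold increase of the slope lengthens it by only about $2.7$ time units. This slow gain is consistent with the modest improvement found in [2].

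## VII. Conclusion

We have determined the accuracy of optimal isophases to leading order in their smoothness. The least variance of the return times is the diffusive variance per lap divided by the number of laps that the section can resolve. Every asymptotically optimal section averages the return times over this window, and its displacement is given by a local stroboscopic fit. The corresponding phase has frequency variance asymptotic to $2D$ divided by the duration of the window.

The results are asymptotic. We give no bound on the next term, so they do not predict the accuracy of a particular low-degree fit. Their application to the Rössler equations is conditional on (A1)–(A3). We have also restricted ourselves to three dimensions, where the fastest and slowest rates of expansion coincide, as do those of contraction. The sharp constant in higher dimensions remains open.

## Appendix A: Proofs of Lemmas 1 and 2

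**Matching of crossings.** By compactness and transversality, there is a flow box of uniform height around $\Lambda$. A point of $\mathcal A$ at small distance $\epsilon$ from $\Lambda$ therefore crosses $\Lambda$ within time $C\epsilon$, forward or backward. Crossings are at least $\tau_{\min}$ apart.

Consequently there is $\rho>0$ with the following property. While two trajectories in $\mathcal A$ stay within distance $\rho$, their crossings correspond one to one and in order. Corresponding times and points differ by at most $C$ times the distance of the trajectories at that moment.

**Lemma 1.** Part (a) follows from this matching and Gronwall's inequality $|\Phi^tx-\Phi^ty|\le e^{\kappa|t|}|x-y|$ on $\mathcal A$.

For part (b), fix $\epsilon>0$. By the subadditive ergodic theorem, we can choose $s>0$ such that $\Phi^s$ is ergodic and $\int\ln\|D\Phi^s\|\,d\nu<(\chi_u+\epsilon)s$. For sufficiently close $x,y\in\mathcal A$, uniform continuity of $D\Phi^s$ gives
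$$|\Phi^sy-\Phi^sx|\le e^{\epsilon s}\|D\Phi^s(x)\|\,|y-x| .$$
Induction and Birkhoff's theorem yield
$$|\Phi^ty-\Phi^tx|\le C(x)e^{(\chi_u+2\epsilon)t}|y-x|$$
for $\nu$-almost every $x$, as long as the right side stays below a fixed small number.

The existence of such a constant $C(x)$ is invariant under the flow, so it holds $\mu$-almost everywhere. Matching the crossings and using $t_k/k\to T$ proves the claim for $k\ge0$. The reversed flow has top exponent $\chi_s$, which gives the claim for $k<0$.

**Lemma 2.** We use the stable manifold and absolute continuity theorems of Pesin theory [21,22]. Almost every point has local strong stable and unstable manifolds, which contract forward and backward in time at the rates $\chi_s$ and $\chi_u$. Choose them so small that their orbits stay within $\rho$, and project them along the flow to $\Sigma$.

Up to a null set, $\Lambda$ is a countable disjoint union of sets on each of which these curves have uniform size and form two transversal families. On each such set, the stable holonomy between unstable curves is absolutely continuous. Cut the sets along the unstable curves to define $\xi^u$, and along the stable curves to define $\xi^s$.

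Part (a) follows from the contraction rates, the matching of crossings, and $t_k/k\to T$.

For part (b), label the stable curves of each set by their intersections with one reference unstable curve. By the SRB property and absolute continuity of the holonomy, the conditional distribution of this label given $\xi^u(x)$ is absolutely continuous with respect to arclength. The joint distribution is thus absolutely continuous with respect to a $\sigma$-finite product measure, and hence with respect to the product of its own marginals. ∎

## Appendix B: Isophases of the baker's map

The mechanism can be followed exactly in a simple model. Let $F$ be the baker's map, which shifts independent fair signs $(\varepsilon_j)_{j\in\mathbb Z}$. Let $\tau=T+\sigma\varepsilon_0$, with $\sigma<T$. Suppose that $u$ is constant on dyadic rectangles, so that it depends only on $\varepsilon_{-a},\dots,\varepsilon_{b-1}$.

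Then $r=\tau_u-T$ depends on $m=a+b+1$ consecutive signs, and its values $m$ laps apart are independent. Let $k$ be a multiple of $m$. Splitting a sum of length $k$ into residue classes gives
$$\|s_k+u\circ F^k-u\|_2^2\le mk\,V(u).$$
Since $u$ is bounded, letting $k\to\infty$ yields $V(u)\ge\sigma^2/m$.

Equality holds for $u=m^{-1}\sum_{k=-a}^{b}s_k$, whose return times are $T+\sigma m^{-1}\sum_{j=-a}^b\varepsilon_j$. For squares of side $1/L$ we have $a=b=\log_2L$, and the minimum is exactly
$$\frac{\sigma^2}{2\log_2L+1}.$$
This agrees with (2) for $\lambda_u=\lambda_s=\ln2$.
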